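# Embedding curves via a minimal subscheme

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the curve embedding theorem of Catanese, Franciosi, Hulek and Reid. The obstructing subcurve is found as a minimal counterexample, and nothing is used about dualising sheaves beyond their existence and definition.

## 1 Introduction

Fix a field $k$, a projective Cohen–Macaulay curve $C$ over $k$, and a Cartier divisor $H$ on $C$. The curve may be reducible and may have nilpotents. We say that $H$ *separates* a cluster (a finite subscheme) $Z\subset C$ if the restriction map
$$H^0(C,\mathcal O_C(H))\to\mathcal O_Z(H)$$
is surjective. Other notation is collected at the end of this section.

Our aim is a simple proof of the following result, [CFHR], Theorem 1.1.

**Theorem 1.1 (Curve embedding theorem).**

(a) *Let $k$ be algebraically closed. Suppose that each generically Gorenstein subcurve $B\subset C$ satisfies one of the following:*

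1. $HB\ge 2p_aB+1$;
2. *$HB\ge 2p_aB$, and no cluster $Z\subset B$ of degree $2$ has $\mathcal I_Z\mathcal O_B(H)\cong\omega_B$.*

*Then $H$ is very ample.*

(b) *Let $k$ be arbitrary, and let $Z\subset C$ be a cluster of any degree that $H$ does not separate. Then some generically Gorenstein subcurve $B\subset C$ carries an injective map $\varphi\colon\mathcal I_Z\mathcal O_B(H)\hookrightarrow\omega_B$ that does not extend to $\mathcal O_B(H)$.*

(c) *Let $k$ be arbitrary. Then $H$ separates a cluster $Z$ whenever all generically Gorenstein subcurves $B\subset C$ satisfy*
$$HB>2p_aB-2+\deg(Z\cap B).$$

For a general field, (a) holds with its hypothesis imposed over $\overline k$; see Remark 2.4.

The nonsingular case is classical, and other cases go back to [Ca] and [CF]. The general proof in [CFHR] applies duality on $C$ to get a map $\mathcal I_Z\mathcal O_C(H)\to\omega_C$, and then recovers $B$ from this map by "automatic adjunction" (their Lemma 2.4). That step uses the formula $\omega_B=\mathcal Hom(\mathcal O_B,\omega_C)$ and duality over the Artinian local rings at the generic points. A comparison of lengths and a comparison of Euler characteristics finish the argument. Automatic adjunction is also the tool in the related vanishing theorem [FT], Corollary 2.6. See [DH], Appendix B, for a recent treatment of interpolation on Gorenstein curves, again through dualising sheaves of subcurves.

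Here $B$ is chosen before any dualising sheaf appears. There are two ideas.

(A) Take $B$ minimal among the closed subschemes on which separation fails. The class in $H^1(\mathcal I_Z\mathcal O_B(H))$ recording the failure then comes from *every* nonzero subsheaf. So any map that does not kill this class is injective.

(B) A single dimension count gives the length of the cokernel. This proves at once that $B$ is generically Gorenstein, that the numerical bound holds, and that $\varphi$ is an isomorphism in the limiting case.

Thus adjunction, Artinian duality and the sheaf $\omega_C$ all drop out. If the inequalities are assumed for all subcurves, no dualising sheaf is needed at all (Remark 2.3).

The count in (B) is adapted from the first proof of [CFHR], Lemma 2.3, and the reformulation of separation in terms of $H^1$ is their Remark 2.2. Passing to a smallest cycle that carries some cohomology is a familiar device for divisors on surfaces; compare [La] and [Re], Chapter 4. The contribution of this note is Lemma 2.2, which applies that device to arbitrary closed subschemes and so replaces automatic adjunction.

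### Conventions

Sheaves are coherent. A *curve* is a nonempty projective scheme of dimension $1$ whose structure sheaf has no nonzero ideal of finite support; this is the Cohen–Macaulay condition. A *subcurve* is a closed subscheme that is a curve. A curve $B$ is *generically Gorenstein* if $\omega_B$ is invertible away from finitely many points.

We use the following textbook facts on a projective scheme $Y$ of dimension $\le1$, with a very ample sheaf $\mathcal O_Y(1)$.

- The functor $H^1$ is right exact, and vanishes on sheaves of finite support. For any sheaf $\mathcal G$, we have $H^1(\mathcal G(n))=0$ for $n\gg0$ ([Ha], III.2.7 and III.5.2).
- For $n\gg0$, the function $h^0(\mathcal G(n))$ is a polynomial in $n$ of degree $\dim\operatorname{Supp}\mathcal G$ (the Hilbert polynomial).
- The degree $\deg\mathcal L=\chi(\mathcal L)-\chi(\mathcal O_Y)$ of an invertible sheaf is additive under tensor product (Riemann–Roch; see [St]).

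### Notation

- $HB$ and $p_aB$: the degree $\deg\mathcal O_B(H)$ and the arithmetic genus $1-\chi(\mathcal O_B)$.
- $\deg Z$: the dimension $\dim_k\mathcal O_Z$ of a cluster $Z$.
- $\mathcal I_Z\mathcal O_Y(H)$: for a closed subscheme $Y\subset C$, the kernel of $\mathcal O_Y(H)\to\mathcal O_{Z\cap Y}(H)$.
- $\omega_B$: the dualising sheaf of a curve $B$, which exists by [Ha], III.7.5. By definition, it comes with a linear form $t$ on $H^1(\omega_B)$ such that, for every sheaf $\mathcal G$ on $B$, the map $\varphi\mapsto t\circ H^1(\varphi)$ is an isomorphism
$$\operatorname{Hom}(\mathcal G,\omega_B)\cong H^1(\mathcal G)^\vee.\tag{1}$$

## 2 Embedding curves

We first recall the standard reduction to clusters.

**Remark 2.1.** If $k$ is algebraically closed and $H$ separates all clusters of degree $\le2$, then $H$ is very ample. Indeed, by [Ha], II.7.3, it suffices that $|H|$ is free and separates points and tangent vectors. Reduced clusters give the first two conditions. For the third, trivialise $\mathcal O_C(H)$ near $x$. If the sections vanishing at $x$ did not span $m_x/m_x^2$, they would all lie in an ideal $I$ with $m_x^2\subset I\subset m_x$ and $\dim m_x/I=1$. No section would then restrict to a nonzero element of $m_x/I$, so the degree $2$ cluster defined by $I$ would not be separated.

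**Lemma 2.2 (Minimal subscheme).** *Suppose that $H$ does not separate $Z$. Then there are a subcurve $B\subset C$ and a nonzero class $\xi\in H^1(\mathcal F)$, where $\mathcal F=\mathcal I_Z\mathcal O_B(H)$, such that:*

(i) *$\xi$ maps to zero in $H^1(\mathcal O_B(H))$;*

(ii) *for every nonzero map $\mathcal G\to\mathcal F$ of sheaves on $B$, the image of $H^1(\mathcal G)\to H^1(\mathcal F)$ contains $\xi$.*

**Proof.** For each closed subscheme $Y\subset C$, consider the natural map
$$i_Y\colon H^1(\mathcal I_Z\mathcal O_Y(H))\to H^1(\mathcal O_Y(H)).$$
Since $H$ does not separate $Z$, the long exact sequence shows that $i_C$ is not injective. As $C$ is Noetherian, there is a minimal closed subscheme $B$ for which $i_B$ is not injective. Choose $0\ne\xi\in\ker i_B$, so that (i) holds.

Let $\mathcal J\subset\mathcal O_B$ be any nonzero ideal, and $Y\subsetneq B$ the subscheme it defines. The image of $\xi$ in $H^1(\mathcal I_Z\mathcal O_Y(H))$ lies in $\ker i_Y$ by (i), so it is zero by minimality. The exact sequence
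$$0\to\mathcal F\cap\mathcal J(H)\to\mathcal F\to\mathcal I_Z\mathcal O_Y(H)\to0$$
therefore shows that
$$\xi\ \text{ comes from }\ H^1(\mathcal F\cap\mathcal J(H)).\tag{2}$$
Since $\xi\neq0$, the support of $\mathcal J$ is not finite. Hence $B$ is a curve.

Finally, the image of a nonzero map $\mathcal G\to\mathcal F\subset\mathcal O_B(H)$ is $\mathcal J(H)$ for some nonzero ideal $\mathcal J$. So (ii) follows from (2) and the right exactness of $H^1$. Q.E.D.

**Proof of Theorem 1.1.** Suppose that $H$ does not separate $Z$, and take $B,\mathcal F,\xi$ from Lemma 2.2. Fix a very ample $\mathcal O_B(1)$, of degree $d$, and take $n\gg0$, so that $H^1(\mathcal F(n))=0$.

Then also $H^0(\mathcal O_B(-n))=0$. Indeed, a nonzero section does not have finite support, so it would give a nonzero map $\mathcal F(n)\to\mathcal F$, contrary to (ii). Riemann–Roch now gives
$$h^1(\mathcal O_B(-n))=nd+p_aB-1,\qquad h^0(\mathcal F(n))=nd+1-p_aB+HB-\deg(Z\cap B).$$
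Their difference does not depend on $n$:
$$h^1(\mathcal O_B(-n))-h^0(\mathcal F(n))=\delta,\qquad \delta:=2p_aB-2+\deg(Z\cap B)-HB.\tag{3}$$

By (1), there is a map $\varphi\colon\mathcal F\to\omega_B$ with $H^1(\varphi)(\xi)\ne0$. By (i), it does not extend to $\mathcal O_B(H)$. By (ii), it is injective, since otherwise $\xi$ would come from $H^1(\ker\varphi)$ and be killed by $H^1(\varphi)$.

Set $\mathcal N=\operatorname{coker}\varphi$. Applying (1) to $\mathcal O_B(-n)$ gives $h^0(\omega_B(n))=h^1(\mathcal O_B(-n))$. Since $H^1(\mathcal F(n))=0$, equation (3) becomes
$$h^0(\mathcal N(n))=\delta\quad\text{for all }n\gg0.$$
So $\mathcal N$ has finite support and $h^0(\mathcal N)=\delta$. Away from the finite set $Z\cup\operatorname{Supp}\mathcal N$ we have $\omega_B\cong\mathcal O_B(H)$, so $B$ is generically Gorenstein. This proves (b), and the inequality $\delta\ge0$ proves (c).

For (a), suppose that $H$ is not very ample. By Remark 2.1, the above applies to some $Z$ of degree $\le2$. Then $\delta\ge0$ gives $HB\le2p_aB$, so $B$ violates condition 1. If $HB=2p_aB$, then $\deg(Z\cap B)=2$ and $\delta=0$. In that case $\varphi$ is an isomorphism $\mathcal I_{Z\cap B}\mathcal O_B(H)\cong\omega_B$. So $B$ violates condition 2 as well. Q.E.D.

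**Remark 2.3.** The inequality $\delta\ge0$ can be proved without $\omega_B$. Choose a linear form $\lambda$ on $H^1(\mathcal F)$ with $\lambda(\xi)=1$, and consider the pairing
$$H^0(\mathcal F(n))\times H^1(\mathcal O_B(-n))\to k,\qquad(s,\eta)\mapsto\lambda(s\eta).$$
A nonzero $s$ is a nonzero map $\mathcal O_B(-n)\to\mathcal F$, so (ii) provides $\eta$ with $s\eta=\xi$. Hence $H^0(\mathcal F(n))$ injects into $H^1(\mathcal O_B(-n))^\vee$, and (3) gives $\delta\ge0$. In particular, the criterion that $H$ is very ample if $HB\ge2p_aB+1$ for all subcurves (over an algebraically closed field) needs no duality theorem.

**Remark 2.4.** Very ampleness is unaffected by field extension. So (a) holds over any $k$ once its hypothesis is imposed on $C\otimes_k\overline k$. The preprint of [CFHR] allows an arbitrary field and tests clusters over $\overline k$, while the journal version assumes $k=\overline k$.

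Subcurves defined over $k$ alone do not suffice. Let $k'/k$ be a quadratic extension, and view $C=\mathbb P^1_{k'}$ as a curve over $k$. Its only subcurve is $C$ itself, and $p_aC=-1$. Thus $H=0$ satisfies condition 1, but it is not very ample.
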